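\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Time Delay in Infinite Order between Arbitrary Points:\\
Compact Form and Exact Domain of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The travel time of light between two arbitrary points in the field of a mass
point $M$ is treated in infinite order in the gravitational constant. The
perturbation series is shown to converge if and only if the two points are
joined by a light ray in the field of the negative mass $-M$. This holds
everywhere outside the horizon in Schwarzschild, harmonic and isotropic
coordinates. It holds in any other analytic radial coordinate, including that of
Tomozawa's physical metric, when the field at the end points is weak. All orders
are given by one compact formula, and no such coordinate makes the series
terminate for all rays. Near conjunction, an explicit bound is obtained for the
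truncation error at any order.
\end{abstract}

\maketitle

\section{Introduction}

The gravitational time delay of light \cite{shapiro} is computed in practice as
a power series in the gravitational constant, whose terms depend on the radial
coordinate. Tomozawa \cite{tomozawa} treated this series in infinite order for
radial rays and constructed a metric, the physical metric, in which it stops at
first order. Less is known for a ray between two arbitrary points. The terms
have been found through third order, with a recursion for the higher ones
\cite{llt,lt13,teyssandier}. Ashby and Bertotti \cite{ab} regarded the series as
formal and estimated where it breaks down near conjunction. Linet and
Teyssandier stated that its conditions of validity are an open problem
\cite{lt13,teyssandier}, and later summed it for an optical metric truncated at
first order \cite{lt16}. Expansions of the delay and the deflection for a given
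impact parameter are better understood \cite{liujia,deflection}, but the impact
parameter of the ray through two given points is itself an unknown function of
the mass.

In this article the problem is solved for the full Schwarzschild metric. The
series for a mass $M$ converges exactly when the two points can see each other
in the field of the mass $-M$, and its sum is then the true travel time. The
reason is that the expansion of the orbit has only positive terms for a negative
mass, while the travel time is determined by the directions of the orbit at its
ends. A compact form is obtained for all orders in any radial coordinate. It is
used to extend the criterion to the physical metric and to show that the
termination found in \cite{tomozawa} cannot be achieved for all rays. Explicit
error bounds are derived at the end.

\section{Asymptotic form for the metric}

With $G=c=1$, the metric is written as
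\begin{equation}
ds^2=\Big(1-\frac{2m}{\bar r}\Big)dt^2-\frac{d\bar r^2}{1-2m/\bar r}
-\bar r^2d\Omega^2,\qquad \bar r=rf(x),\quad x=m/r,
\end{equation}
where $f$ is a convergent power series with real coefficients and $f(0)=1$. The
actual mass is $M>0$, while $m$ is the expansion variable and may be negative or
complex. The Schwarzschild, harmonic and isotropic coordinates,
\begin{equation}
f=1,\qquad f=1+x,\qquad f=(1+x/2)^2,
\end{equation}
will be called standard. Their horizons lie at $x=x_1$ with $x_1=1/2$, $1$ and
$2$, respectively. The physical metric \cite{tomozawa} is defined by
\begin{equation}
f-1+x+2x\ln(f-2x)=0,\qquad f=1-x+6x^2+\cdots, \label{physical}
\end{equation}
and this series converges near $x=0$ by the implicit function theorem.

Three properties will be used, for complex $m$ and real $r>|m|/x_1$:
\begin{enumerate}
\item[(i)] $f$ is holomorphic, and $\bar r\neq0,\,2m$;
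\item[(ii)] $f-xf'>0$ for real $x$;
\item[(iii)] $H(r)=|\bar r|+|\bar r-2m|$ is strictly increasing in $r$.
\end{enumerate}
They hold in the standard coordinates, where $f-xf'$ equals $1$, $1$ and
$1-x^2/4$, and $H$ equals $r+|r-2m|$, $|r+m|+|r-m|$ and $2r+|m|^2/2r$. For any
other $f$ one has $dH/dr=2+O(|x|)$, so they hold if $x_1$ is taken to be a
sufficiently small constant.

\section{Geodesic equations and time delay}

Let the end points $A$ and $B$ have coordinates $r_A$ and $r_B$ and subtend an
angle $\Phi$ at the center. It is assumed throughout that
\begin{equation}
0<\Phi<\pi,\qquad M<x_1\min(r_A,r_B). \label{range}
\end{equation}
In the standard coordinates the second condition only says that the points are
outside the horizon. With $u=1/\bar r$, a light ray satisfies
\begin{gather}
u''+u=3mu^2,\qquad E\equiv u'^2+u^2-2mu^3=1/b^2, \label{orbit}\\
\frac{dt}{d\phi}=\frac{\rho^2}{b},\qquad
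\rho=\frac{\bar r}{\sqrt{1-2m/\bar r}},
\end{gather}
where $u'=du/d\phi$ and $b$ is the impact parameter. The travel time $T$ is the
length of the ray in the optical metric
$d\bar r^2/(1-2m/\bar r)^2+\rho^2d\phi^2$. For $m>0$ this metric is complete and
has negative curvature \cite{gw}. By the Cartan--Hadamard theorem, exactly one
ray from $A$ to $B$ then sweeps the angle $\Phi$. It will be called the direct
ray.

For small $m$ the solution that reduces to the straight segment is analytic in
$m$, as will be seen in the next section. The series to be studied is
\begin{equation}
T=\sum_{n=0}^\infty T_n(r_A,r_B,\Phi)\,m^n,\qquad
T_0=R=\sqrt{r_A^2+r_B^2-2r_Ar_B\cos\Phi}. \label{series}
\end{equation}
In isotropic coordinates it is the series of \cite{lt13}.

Let $\psi$ be the angle between the ray and the inward radial direction, and put
\begin{equation}
\sin\psi=b/\rho,\quad\cos\psi=bu',\qquad
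\alpha=\psi(0),\quad\beta=\pi-\psi(\Phi). \label{psi}
\end{equation}
The first variation of the optical length gives $\partial T/\partial\Phi=b$ and
\begin{equation}
r_A\frac{\partial T}{\partial r_A}=\lambda_A\cos\alpha,\qquad
r_B\frac{\partial T}{\partial r_B}=\lambda_B\cos\beta,\qquad
\lambda=\frac{r(f-xf')}{1-2m/\bar r}.
\end{equation}
Since $T$ is homogeneous of degree one in $(m,r_A,r_B)$, it follows that
\begin{equation}
K\equiv T-m\frac{\partial T}{\partial m}
=\lambda_A\cos\alpha+\lambda_B\cos\beta
=\frac{\lambda_Au'(0)-\lambda_Bu'(\Phi)}{\sqrt E}. \label{K}
\end{equation}
The coefficients of $K$ are $(1-n)T_n$. Thus the two series have the same radius
of convergence, and absolute convergence for $K$ implies it for $T$.

\section{The orbit in infinite order}\label{secorbit}

In terms of $v=-3mu$, the boundary value problem for the orbit is
\begin{equation}
-v''-v=v^2,\qquad v(0)=p=-3m/\bar r_A,\quad v(\Phi)=q=-3m/\bar r_B. \label{bvp}
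\end{equation}
It will be treated by the classical method of minimal positive solutions
\cite{minimal}, with the required steps given in full. Equation (\ref{bvp}) is
equivalent to
\begin{gather}
v=v_1+\Gamma[v^2],\qquad
v_1=\frac{p\sin(\Phi-\phi)+q\sin\phi}{\sin\Phi}, \label{integral}\\
\Gamma[g](\phi)=\int_0^\Phi\frac{\sin\phi_<\,\sin(\Phi-\phi_>)}{\sin\Phi}\,
g(\tilde\phi)\,d\tilde\phi,
\end{gather}
where $\phi_<$ and $\phi_>$ are the smaller and the larger of $\phi$ and
$\tilde\phi$. The kernel is nonnegative because $\Phi<\pi$. Iteration gives
\begin{equation}
v=\sum_{n=1}^\infty v_n,\qquad
v_n=\sum_{j=1}^{n-1}\Gamma[v_jv_{n-j}]\quad(n\geq2), \label{double}
\end{equation}
where $v_n$ is a homogeneous polynomial of degree $n$ in $p$ and $q$ with
nonnegative coefficients. The slope at $A$ is
\begin{equation}
v'(0)=\frac{1}{\sin\Phi}\Big(q-p\cos\Phi
+\int_0^\Phi\sin(\Phi-\phi)\,v^2d\phi\Big), \label{slope}
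\end{equation}
and $-v'(\Phi)$ is obtained by exchanging the two ends.

Call a pair $p,q\geq0$ admissible if Eq.~(\ref{bvp}) has a solution $v\geq0$.
Suppose that $p,q\geq0$ and that a continuous function $V\geq0$ satisfies
\begin{equation}
V\geq v_1+\Gamma[V^2]. \label{super}
\end{equation}
The partial sums of Eq.~(\ref{double}) obey $S_n\leq v_1+\Gamma[S_{n-1}^2]$, so
$S_n\leq V$ by induction. They increase to a solution $v\leq V$ of
Eq.~(\ref{integral}). This solution is continuous, and the convergence is
uniform by Dini's theorem. Hence the pair is admissible. Any nonnegative
solution can serve as $V$, also for smaller data, so lowering $p$ or $q$
preserves admissibility. Moreover, Eq.~(\ref{double}) converges absolutely and
uniformly for complex $p,q$ whenever $(|p|,|q|)$ is admissible. From now on $v$
denotes its sum.

Small pairs are admissible. To see this, put
\begin{equation}
Y_1=(\partial_p+\partial_q)v_1=1+\Gamma[1]
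=\frac{\cos(\phi-\Phi/2)}{\cos(\Phi/2)}\geq1.
\end{equation}
Since $v_1\leq\max(p,q)Y_1$, the constant $V=\frac12\cos(\Phi/2)$ satisfies
Eq.~(\ref{super}) if
\begin{equation}
\max(p,q)\leq\tfrac14\cos^2(\Phi/2). \label{small}
\end{equation}

Nonnegative solutions also have a common bound. Let $\nu=\pi/\Phi$, and let
$\langle\,\cdot\,\rangle$ denote the mean with the weight
$\frac\nu2\sin\nu\phi$. Averaging Eq.~(\ref{bvp}) and integrating by parts, one
gets
\begin{equation}
(\nu^2-1)\langle v\rangle=\tfrac12\nu^2(p+q)+\langle v^2\rangle
\geq\langle v\rangle^2 .
\end{equation}
Since $v$ is concave, $v\geq(\max v)\min(\phi,\Phi-\phi)/\Phi$, which gives
$\langle v\rangle\geq(\max v)/\pi$. Therefore
\begin{equation}
\max v\leq\pi(\nu^2-1). \label{apriori}
\end{equation}
By monotone convergence in Eq.~(\ref{integral}), the limit of an increasing
sequence of admissible pairs is then admissible.

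For a negative mass $m=-\mu$, one has $p,q>0$. A nonnegative solution is then
positive and has $E>0$, so it is a light ray. Conversely, a ray cannot sweep an
angle $\pi$ or more in this field: integrating $v''+v=-v^2$ against $\sin\phi$
over $[0,\pi]$ would give $v(0)+v(\pi)<0$. Any ray from $A$ to $B$ therefore
sweeps the angle $\Phi$. Thus \emph{$(p,q)$ is admissible if and only if a light
ray joins $A$ and $B$ in the field of the mass $-\mu$.} When there is no such
ray, $B$ will be said to lie in the shadow.

\section{Divergence in the shadow}\label{secdiv}

Let $f$ be arbitrary, and suppose that $B$ lies in the shadow of the mass $-M$.
A dot will denote $d/d\mu$. By (ii), $\dot p=3(f-xf')/(r_Af^2)>0$, and likewise
$\dot q>0$. By the last section, the values of $\mu\in[0,M]$ that give
admissible pairs form an interval $[0,\mu_*]$ with $0<\mu_*<M$. For $\mu<\mu_*$
the pair lies inside the polydisc of convergence of Eq.~(\ref{double}), so $v$
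and the right side of Eq.~(\ref{K}) are analytic in $\mu$.

The function $Y=(\partial_p+\partial_q)v$ increases with $\mu$ and satisfies
\begin{equation}
Y=Y_1+2\Gamma[vY].
\end{equation}
Suppose that it stayed bounded as $\mu\to\mu_*$. The limits $v_*$ and $Y_*$
would satisfy the same equation. For the data
$(p(\mu_*)+\delta,\,q(\mu_*)+\delta)$ and $V=v_*+2\delta Y_*$, one would get
\begin{equation}
v_1+\Gamma[V^2]=V-\delta Y_1+4\delta^2\,\Gamma[Y_*^2]\leq V
\end{equation}
for small $\delta>0$. These data would be admissible, contrary to the definition
of $\mu_*$. Hence $\max Y\to\infty$. Since $\dot v\geq\min(\dot p,\dot q)Y$,
also $\max\dot v\to\infty$.

Now $-\dot v''=(1+2v)\dot v\geq0$, so $\dot v$ is concave, and its end values
$\dot p,\dot q$ are bounded. It follows that
\begin{equation}
\dot v'(0)\to+\infty,\qquad-\dot v'(\Phi)\to+\infty. \label{blowup}
\end{equation}
From Eq.~(\ref{psi}), $\cot\alpha=\rho_Av'(0)/3\mu$ and
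$\cot\beta=-\rho_Bv'(\Phi)/3\mu$. Both stay bounded as $\mu\to\mu_*$ by
Eqs.~(\ref{slope}) and (\ref{apriori}), while their derivatives tend to
$+\infty$ by Eq.~(\ref{blowup}). Since
$d\cos\alpha=\sin^3\alpha\;d\cot\alpha$ and $\lambda_A,\lambda_B>0$,
Eq.~(\ref{K}) gives
\begin{equation}
\dot K\to+\infty\qquad(\mu\to\mu_*).
\end{equation}
The radius of convergence is therefore at most $\mu_*$, and \emph{the series
(\ref{series}) diverges at $m=M$.}

\section{Convergence outside the shadow}\label{secconv}

Convergence of the orbit is not yet enough, since $E$ in Eq.~(\ref{K}) might
vanish at a complex mass. It is now shown that it does not, for any solution
with $|m|<x_1\min(r_A,r_B)$. At $m=0$ one has $E>0$. Suppose that $E=0$ for some
$m\neq0$. By Eq.~(\ref{orbit}), $h=1/u-m$ satisfies $h''=-h$ and $h'^2+h^2=m^2$
near $\phi=0$. Hence
\begin{equation}
1/u=m\,[1+\cos(\phi-\phi_0)]
\end{equation}
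with a complex $\phi_0$, and by analyticity in $\phi$ this holds on all of
$[0,\Phi]$. Along this curve the quantity
\begin{equation}
|1/u|+|1/u-2m|=2|m|\cosh(\operatorname{Im}\phi_0)
\end{equation}
is constant. Thus $H(r_A)=H(r_B)$, and $r_A=r_B$ by (iii). Then
$\cos\phi_0=\cos(\Phi-\phi_0)$, which means $\sin(\phi_0-\Phi/2)=0$. So $\phi_0$
is real and $H(r_A)=2|m|$. But $H\geq2|m|$ by the triangle inequality, and a
strictly increasing function has no minimum on an open interval. This
contradiction shows that
\begin{equation}
E\neq0. \label{nonzero}
\end{equation}

Consider now the standard coordinates, and suppose that a ray joins $A$ and $B$
in the field of the mass $-M$. With $\mu=-m$, one has in the three cases
\begin{equation}
p=\frac{3\mu}{r_A},\qquad p=\frac{3\mu}{r_A-\mu},\qquad
p=\frac{3\mu}{r_A(1-\mu/2r_A)^2},
\end{equation}
and similarly for $q$. These are power series in $\mu$ with nonnegative
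coefficients. So is $v$, by Eq.~(\ref{double}), and its series converges at
$\mu=M$.

Let $\mathcal W$ be the Banach algebra of series $\sum a_nm^n$ with finite norm
$\sum|a_n|M^n$. By Eq.~(\ref{slope}), $v'(0)$ and $v'(\Phi)$ belong to
$\mathcal W$, and they vanish at $m=0$. Using (i), one finds that $u'(0)$,
$u'(\Phi)$, $E$, $\lambda_A$ and $\lambda_B$ all belong to $\mathcal W$. Two
standard facts are needed \cite{rudin}. An element of $\mathcal W$ without zeros
in $|m|\leq M$ is invertible (Wiener's lemma), and an element joined to $1$ by a
path of invertible elements is an exponential. By Eq.~(\ref{nonzero}), the path
$E(\tau m)$, $0\leq\tau\leq1$, consists of invertible elements and starts at a
positive constant. Hence $E^{-1/2}$ belongs to $\mathcal W$, and so do $K$ and
$T$.

It remains to identify the sum. For $0\leq m\leq M$ the solution $u$ is real and
continuous in $m$, and $E>0$. The inequalities $u>0$ and $2mu<1$ hold at $m=0$,
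and always hold at the end points. If one of them failed for the first time at
an interior point, then $u'=0$ there and $E=0$, which is impossible. So $u$ is
the direct ray. Its travel time is analytic on $[0,M)$ and continuous on
$[0,M]$, and therefore equals the sum of the series.

Together with Sec.~\ref{secdiv}, this proves the following result. \emph{In the
standard coordinates, for any two points outside the horizon with $0<\Phi<\pi$,
the series (\ref{series}) converges at $m=M$ if and only if the points with the
same coordinates are joined by a light ray in the field of the mass $-M$. The
convergence is then absolute, and the sum is the travel time of the direct ray.}

The condition can be written as a quadrature. For the mass $-M$ a ray has at
most one turning point $u_0$, since $u''<0$. Without a turning point, the angle
swept between $r_A$ and $r_B$ increases continuously with $b$ from zero, until
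the turning point appears at the inner end. The angle then varies continuously
with $u_0$ and tends to zero as $u_0\to\infty$. Convergence is thus equivalent
to
\begin{equation}
\Phi\leq\max_{u_0\geq u_A,u_B}\Big(\int_{u_A}^{u_0}+\int_{u_B}^{u_0}\Big)
\frac{du}{\sqrt{u_0^2(1+2Mu_0)-u^2(1+2Mu)}}, \label{criterion}
\end{equation}
where $1/u_{A}=r_Af(-M/r_A)$ and $1/u_B=r_Bf(-M/r_B)$.

\section{The time delay in compact form}\label{seccompact}

The radius $\rho$ was used in \cite{ab}, and the angle $\psi$ was used in
\cite{liujia} to expand the travel time at fixed $b$. Here $b$ is eliminated in
favor of the end points. From Eqs.~(\ref{orbit}) and (\ref{psi}) it follows that
\begin{equation}
\frac{d\phi}{d\psi}=w=\frac{\sqrt{1-2mu}}{1-3mu}=\frac{d(mu)}{d(m/\rho)}.
\label{w}
\end{equation}
Lagrange inversion of $m/\rho=mu\sqrt{1-2mu}$ gives, for small $m/\rho$,
\begin{equation}
w=1+\sum_{n=1}^\infty w_n(m/\rho)^n,\qquad
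w_n=\frac{(n+1)(n+3)\cdots(3n-1)}{n!}.
\end{equation}
The numbers $w_n=2,\frac{15}2,32,\ldots$ are those that produce the familiar
series for the deflection angle.

Put $\chi=\psi-\alpha$ and $\theta=\pi-\alpha-\beta$. Since $\rho\sin\psi=b$,
the ray becomes a straight segment when $(\rho,\chi)$ are read as plane polar
coordinates. Its equation and its length are
\begin{equation}
\frac1\rho=\sigma(\chi)
=\frac{\rho_B\sin(\theta-\chi)+\rho_A\sin\chi}{\rho_A\rho_B\sin\theta},\qquad
L(\theta)=\sqrt{\rho_A^2+\rho_B^2-2\rho_A\rho_B\cos\theta},
\end{equation}
and its line lies at the distance $b=L'(\theta)$ from the origin. Integrating
$d\phi=w\,d\chi$ and $dt=\rho^2w\,d\chi/b$, one gets
\begin{gather}
\Phi=\theta+D(\theta),\qquad T=L(\theta)+P(\theta), \label{compact}\\
D=\sum_{n=1}^\infty w_nm^n\int_0^\theta\sigma^n\,d\chi,\qquad
P=\frac1{L'}\sum_{n=1}^\infty w_nm^n\int_0^\theta\sigma^{n-2}\,d\chi .
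\end{gather}
All these integrals are elementary. The steps can be reversed, so that any
$\theta\in(0,\pi)$ with $m\sigma$ real and small gives a ray.

The relation $\partial T/\partial\Phi=b$ reads $(L+P)'=L'(1+D')$. Lagrange's
formula applied to Eq.~(\ref{compact}) therefore gives
\begin{equation}
T=L+P+\sum_{k=1}^\infty\frac{(-1)^k}{k!}\frac{d^{k-1}}{d\Phi^{k-1}}
\big[L'(1+D')D^k\big],
\end{equation}
where every function is now evaluated at $\Phi$. On using
$(k+1)L'D'D^k=(L'D^{k+1})'-L''D^{k+1}$, the terms cancel in pairs and leave
\begin{equation}
T=L+P-L'D+\sum_{k=2}^\infty\frac{(-1)^k}{k!}
\frac{d^{k-2}}{d\Phi^{k-2}}\big[L''D^k\big]. \label{allorders}
\end{equation}
This is an identity of power series in $m$. Since $D=O(m)$, only $k\leq n$
contributes to $T_n$, and no recursion is needed. The choice of coordinate
enters only through the two invariants $\rho_A$ and $\rho_B$.

In first order, Eq.~(\ref{allorders}) gives
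\begin{equation}
T_1=2\ln\frac{r_A+r_B+R}{r_A+r_B-R}+(f'(0)-1)(\cos\alpha_0+\cos\beta_0),
\end{equation}
where $\alpha_0$ and $\beta_0$ are the angles at $m=0$. In isotropic
coordinates, $\rho=r+2m+7m^2/4r+\cdots$, and for $r_B\to\infty$ the next order
is $r_AT_2=15\Phi/(4\sin\Phi)-4/(1+\cos\Phi)$. This agrees with the known result
\cite{lt13,teyssandier}.

\section{Coordinate independence and the physical metric}

For a general $f$, and for Eq.~(\ref{physical}) in particular, the coefficients
of $p$ and $q$ need not be positive. The proof of convergence must then be
changed. Define
\begin{equation}
\epsilon=\pi-\Phi,\qquad\ell=\frac{r_Ar_B}{r_A+r_B},\qquad
m=\ell\epsilon^2z,\qquad\theta=\pi-\epsilon\zeta .
\end{equation}
Consider first small $\epsilon$, with complex $|z|\leq1$ and
$|\zeta-1|\leq3/4$. The error terms below are holomorphic in $(z,\zeta)$ and
real for real arguments, and their bounds depend only on $f$.

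One has $\rho_{A,B}=r_{A,B}(1+O(\epsilon^2))$ and $m\sigma=O(\epsilon)$, so that
\begin{equation}
D=2m\Big(\frac1{\rho_A}+\frac1{\rho_B}\Big)\tan\frac\theta2+O(\epsilon^2)
=\frac{4\epsilon z}{\zeta}+O(\epsilon^2).
\end{equation}
The first of Eqs.~(\ref{compact}) becomes $\zeta(\zeta-1)=4z+O(\epsilon)$. By
Rouch\'e's theorem it has a unique solution $z=Z(\zeta)$, which is holomorphic
and satisfies
\begin{equation}
4Z=(\zeta-\tfrac12)^2-\tfrac14+O(\epsilon),\qquad Z(1)=0 .
\end{equation}
In $|\zeta-1|\leq2/3$, the derivative $Z'$ has a single zero
$\zeta_*=\frac12+O(\epsilon)$. It is real because it is unique, and
$z_*=Z(\zeta_*)=-\frac1{16}+O(\epsilon)$. Hence
\begin{equation}
4(Z-z_*)=\omega^2,\qquad\omega=(\zeta-\zeta_*)(1+O(\epsilon)), \label{omega}
\end{equation}
and the inverse function $\zeta(\omega)$ is holomorphic for
$|\omega-\frac12|<\frac35$. Further, $\cos\alpha=(\rho_A-\rho_B\cos\theta)/L$
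with $L=(\rho_A+\rho_B)(1+O(\epsilon^2))$, and similarly for $\beta$. So $K$ is
a holomorphic function of $(\omega,z)$ in the polydisc
$|\omega-\frac12|<\frac35$, $|z|<1$.

The branch with $\zeta=1$ at $z=0$ is
\begin{equation}
\omega=2\sqrt{|z_*|}\,\sqrt{1+z/|z_*|}.
\end{equation}
Since $\sum_{n\geq1}|\binom{1/2}{n}|=1$, the norm $\sum|a_n||z_*|^n$ of the
series $\omega-\frac12$ is $\frac12+O(\epsilon)<\frac35$. Substitution into the
double Taylor series of $K$ shows that Eq.~(\ref{series}) converges absolutely
for $|m|\leq\ell\epsilon^2|z_*|$. For real $m$ in this range $\theta$ is real,
so a ray exists, and the sum is its travel time.

No ray exists for a larger negative mass in the range (\ref{range}). If one did,
Sec.~\ref{secorbit} would make $\theta=\pi-\alpha-\beta$ analytic along the real
axis from $z=0$ to beyond $z_*$. But by Eq.~(\ref{omega}) it has a square root
singularity at $z_*$. The criterion is thus proved for $\epsilon$ below some
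$\epsilon_0$ that depends only on $f$, and the radius of convergence near
conjunction is
\begin{equation}
\mu_*=\frac{\ell\epsilon^2}{16}\,(1+O(\epsilon)). \label{radius}
\end{equation}

For $\epsilon\geq\epsilon_0$, decrease $x_1$ so that $|f|\geq1/2$ for $|x|<x_1$
and $24x_1\leq\sin^2(\epsilon_0/2)$. For all complex $|m|<x_1\min(r_A,r_B)$, the
moduli $|p|,|q|\leq6x_1$ then satisfy Eq.~(\ref{small}). A ray therefore exists
for the mass $-M$, and by Eq.~(\ref{nonzero}) $K$ is holomorphic in this whole
disc. The series converges, and its sum is identified as in
Sec.~\ref{secconv}.

One concludes that \emph{for every $f$ there is an $x_1>0$ such that the result
of Sec.~\ref{secconv}, including Eq.~(\ref{criterion}), holds for all end points
satisfying Eq.~(\ref{range}).} This covers the physical metric. Since the radius
(\ref{radius}) is finite, infinitely many $T_n$ are nonzero near conjunction.
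\emph{No choice of $f$ makes the series terminate for all rays}, and none
changes its radius of convergence to leading order in $\epsilon$.

\section{Error bounds in higher order}

Isotropic coordinates are used in this section. Define
\begin{equation}
s=r_A+r_B-R=\frac{2r_Ar_B(1+\cos\Phi)}{r_A+r_B+R},\qquad\mu=s/8 .
\end{equation}
The solution of the truncated problem in \cite{lt16} has a branch point at
$m=-\mu$. Its Kepler orbit will now be used as a comparison function for the
full metric.

Let $y(\phi)$ solve $y''+y=-4a$ with end values $y_{A,B}=\mu/2r_{A,B}$, where
the constant $a$ is chosen to give the first integral
\begin{equation}
y'^2+y^2=a(1-8y). \label{kepler}
\end{equation}
Expressing the amplitude of the sinusoid $y+4a$ by its end values, one finds
that $\hat a=a(1-\cos\Phi)$ must satisfy
\begin{equation}
16\hat a^2-\big[1+\cos\Phi-8(y_A+y_B)\big]\hat a
+\Big(\frac{\mu R}{2r_Ar_B}\Big)^2=0 .
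\end{equation}
For $\mu=s/8$ the bracket equals $4\mu R/(r_Ar_B)$, so there is a positive
double root. Then $y>0$ by the positivity of $\Gamma$, and $y<1/8$ by
Eq.~(\ref{kepler}). The function $V=6y/(1-y)^2$ has the end values $p$ and $q$,
and differentiation gives
\begin{equation}
-V''-V-V^2=\frac{36\,a\,y\,(5+2y)}{(1-y)^4}>0 .
\end{equation}
It therefore satisfies Eq.~(\ref{super}). Hence \emph{the series converges
whenever}
\begin{equation}
8M\leq r_A+r_B-R. \label{simple}
\end{equation}
Since $s/(\ell\epsilon^2)\to1/2$ at conjunction, Eq.~(\ref{radius}) shows that
the constant $8$ cannot be lowered.

The same function bounds the coefficients. For complex $|m|\leq s/8$ one has
$|mu|\leq V/3<1/3$. The $n$th Taylor coefficient of $1-1/w$ in powers of $mu$ is
$(1+1/n)(2n-3)!!/(n-1)!$, which is at most $2^n$. Using Eq.~(\ref{kepler}), one
gets
\begin{equation}
\Big|1-\frac1w\Big|\leq\frac{2|mu|}{1-2|mu|}\leq\frac{4y}{1-8y}
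=\frac{d}{d\phi}\operatorname{arccot}\frac{y'}{y}-1 .
\end{equation}
Now $\theta=\int_0^\Phi d\phi/w$ by Eq.~(\ref{w}), and the arccotangent changes
by less than $\pi$. Thus $|\theta-\Phi|<\epsilon$, which gives
$|\cos(\theta/2)|\leq\sinh\epsilon$. In isotropic coordinates
$\lambda=\rho=r(1+x/2)^3/(1-x/2)$, and Eq.~(\ref{K}) reduces to
\begin{equation}
K=L(\theta)=(\rho_A+\rho_B)\sqrt{1-X},\qquad
X=\frac{4\rho_A\rho_B\cos^2(\theta/2)}{(\rho_A+\rho_B)^2}.
\end{equation}

Suppose that $\epsilon\leq1/4$. Then
$0.497\,\ell\epsilon^2\leq s\leq\ell\epsilon^2$. At both end points
$|x|\leq1/128$, so $|\rho/r-1|\leq0.016$ and $|\rho-r-2m|\leq2|m|^2/r$. With
$\sinh^2\epsilon\leq1.022\,\epsilon^2$, one finds $|X|\leq0.07$ and
\begin{equation}
|K-\rho_A-\rho_B|\leq\frac{|(\rho_A+\rho_B)X|}{1+\sqrt{0.93}}
\leq2.2\,\ell\epsilon^2\leq4.5\,s .
\end{equation}
Since $2|m|^2/\ell\leq s/512$, it follows that $|K-r_A-r_B-4m|\leq5s$ on the
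disc $|m|\leq s/8$. Cauchy's inequality now gives
\begin{equation}
|T_n|\leq\frac{5s}{n-1}\Big(\frac8s\Big)^n\qquad(n\geq2).
\end{equation}
For $\eta=8M/s<1$ and any order $N\geq1$, summation yields
\begin{equation}
\Big|T-\sum_{n=0}^NT_nM^n\Big|\leq\frac{40M}{N}\,\frac{\eta^N}{1-\eta}.
\label{error}
\end{equation}

For example, let $A$ be at 1 AU from the Sun, with $\epsilon\leq1/4$, and let
the straight line to $B$ pass at a distance $d\geq R_\odot$ from the center.
Then $s\geq r_A(1-\cos\alpha_0)\geq d^2/2r_A$, so $\eta\leq7.3\times10^{-3}$ for
any $r_B$. With $M=4.93\times10^{-6}$ s, the error in the Schwarzschild travel
time is below 26 ps at third order and below 0.15 ps at fourth order. The
constant in Eq.~(\ref{error}) has not been optimized.

\section{Discussion}

How much of the time delay in higher order can be removed by a radial
coordinate? For radial rays, everything beyond first order can be removed, and
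the physical metric does so. For rays near conjunction the high orders are
controlled by a caustic, the edge of the shadow of a negative mass. A caustic is
a property of the spacetime, and relabeling the radius does not remove it. The
idea of limiting a perturbation series by reversing the sign of the coupling
goes back to Dyson \cite{dyson}. In the present problem the reversed theory
gives a condition that is both necessary and sufficient.

Near conjunction the straight line passes at the distance $d\simeq\ell\epsilon$
from the center. By Eq.~(\ref{radius}), convergence requires
$d\geq4\sqrt{M\ell}$ to leading order, which is twice the Einstein radius. This
is the shadow known from thin lenses of negative mass \cite{cramer}, and it
agrees with the estimate of \cite{ab} and the truncated model of \cite{lt16}.
Equation (\ref{criterion}) is the exact statement, valid at all angles and, in
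the standard coordinates, down to the horizon. The working condition of
\cite{lt13}, that the straight segment avoid the horizon, is therefore not
sufficient for convergence. Where the series diverges, the direct ray for the
mass $M$ still exists, and only its expansion fails.

The positivity used here comes from the form of the Schwarzschild orbit
equation. The exact domain of convergence for the parametrized metrics of
\cite{lt13}, or for a rotating mass, is not determined by this argument.

\end{document}
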